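\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newenvironment{demo}[1]{\begin{proof}[\textbf{Proof of #1}]}{\end{proof}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{\textit{Step #1.}}}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{f^{\mathrm{in}}}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}

\title[Sharp rates for the fractional Fokker--Planck equation]{Sharp Rates of Convergence for the\\ Fractional Fokker--Planck Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

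\begin{document}

\begin{abstract}
We determine how fast the solutions of
\[
\partial_tf=\Delta^{\alpha/2}f+\divg(Ef)
\]
relax in weighted $L^p$ spaces, $1\le p\le\infty$, when $E$ is a confining field of size $|x|^{\gamma-1}$ and $\gamma>2-\alpha$.

We first show that the equilibrium $F$ is comparable to $\w x^{-(d+\alpha+\gamma-2)}$, under a condition on $E$ whose threshold is sharp.

For $\gamma<2$ we then obtain polynomial rates with matching lower bounds, and an exact equivalent of $\|f(t)-F\|_{L^1}$. Localized solutions approach $F$ like $t^{1-\alpha/(2-\gamma)}$, but they approach each other at the faster optimal rate $t^{-(\alpha+1)/(2-\gamma)}$. For $\gamma\ge2$ we find the largest weights in which the decay is exponential. For $\gamma>2$, under the same condition on $E$, the ratio $f(t)/F$ tends to $1$ uniformly in space and in the initial datum.
\end{abstract}

\maketitle
\tableofcontents

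\section{Introduction}

\subsection{The equation and earlier work}

Let $d\ge1$ and $\alpha\in(0,2)$. Our subject is the large time behavior of
\begin{equation}\label{FFP}\tag{FFP}
\partial_tf=\Lambda f:=If+\divg(Ef)\qquad\text{on }\R^d,
\end{equation}
where $I=\Delta^{\alpha/2}$ is given by
\[
Iu(x)=\mathrm{p.v.}\int\big(u(y)-u(x)\big)\,\nu(x-y)\dd y,\qquad \nu(z)=\frac{c_{d,\alpha}}{|z|^{d+\alpha}}.
\]
The \emph{model field} is $E=\w x^{\gamma-2}x$, with $\w x=(1+|x|^2)^{1/2}$. The equation describes a particle which is thrown far away by jumps and brought back by the force. Jumps of size $r$ occur at rate $r^{-\alpha}$, and after such a jump the particle stays at distance of order $r$ for a time $r^{2-\gamma}$.

For $E=x$ the equation can be solved by Fourier transform, and exponential convergence was proved by Gentil and Imbert \cite{GI} and by Tristani \cite{Tr}. General fields were treated by Lafleche \cite{La}, whose main theorem is our starting point. For $\gamma>2-\alpha$, it gives convergence to an equilibrium $F$ in the norm $\|\w x^k\cdot\|_{L^p}$, when $k<\min(\alpha,1)$ and $p$ is close enough to $1$. The rate is exponential if $\gamma\ge2$. If $\gamma<2$, it is $t^{-(k-\bar k)/(2-\gamma)}$ in the norm with a smaller exponent $\bar k$.

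In weighted $L^1$ spaces, upper bounds also follow from theorems of Harris type \cite{JR,DFG,HM,CM}. We refer to \cite[Section 3.4]{Ku} and \cite{ZZ} for their application to stable noise. Kulik and Pavlyukevich \cite{KP} bounded the moments of order less than $\alpha+\gamma-2$ uniformly in time. Bre\v sar and Mijatovi\'c \cite{BM} gave a general criterion for lower bounds in weighted total variation, which loses at least an iterated logarithm.

Less is known at the pointwise level. In dimension one, the tail of $F$ was predicted in the physics literature \cite{CGK,DSC}, and tail probabilities for superlinear drifts were studied in \cite{SG}. Menozzi and Zhang \cite{MZ} proved two-sided heat kernel bounds on bounded time intervals for drifts of at most linear growth. In \cite{BDL} the equilibrium is prescribed and $E$ is constructed from it. Whether solutions become bounded under strong confinement was left open in \cite{La,Lap}.

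\subsection{Main results}

We set $\beta=\gamma-2$, and $q$ always denotes the conjugate exponent of $p\in[1,\infty]$. The signs $\lesssim$ and $\simeq$ denote inequality and comparability up to positive constants, and $\sim$ denotes asymptotic equivalence. We write $\|\cdot\|_1$ for the $L^1$ or total variation norm. It is convenient to index weighted spaces by the number of moments that they control:
\[
\|u\|_{p,\ell}:=\|\w x^{k}u\|_{L^p}\quad\text{with}\quad k=\ell+\frac dq,\qquad L^p_\ell:=\{u:\|u\|_{p,\ell}<\infty\}.
\]
Thus $L^p_\ell\subset L^1$ for $\ell>0$. Let $w_s:=\w x^{-d-s}$. We write
\[
\ell\prec s\quad\text{if}\quad w_s\in L^p_\ell,\qquad\text{that is, if $\ell<s$, or if $\ell=s$ and $p=\infty$.}
\]

\noindent\textbf{Hypotheses on $E$.} The field $E$ is locally Lipschitz, and
\begin{gather}
|E|\lesssim\w x^{\beta+1},\qquad|\divg E|\lesssim\w x^\beta,\label{H1}\\
E\cdot x\gtrsim|x|^{\beta+2}\quad\text{for large }|x|.\label{H2}
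\end{gather}
In \cite{La} one assumes $|\nabla E|\lesssim\w x^\beta$ and $E\cdot x\gtrsim\w x^\beta|x|^2$. This implies our bound on $|E|$ if $\gamma>1$, by integration. It also does if $d\ge2$, by comparing $E(x)$ with the value of $E$ at the point of the same sphere in the direction $-E(x)$. For $d=1$ and $\gamma\le1$ the bound on $|E|$ is an extra assumption, which says that $\gamma$ is the true growth exponent.

The finer geometry of $E$ enters through a single number $\sigma$. We define
\begin{equation}\label{sigma}
\sigma:=\limsup_{|x|\to\infty}\frac{|x|^2\divg E}{E\cdot x}-(d+\beta),\qquad\ell_p:=\frac{\beta+\sigma}q .
\end{equation}
Null sets are ignored here, and we fix a Borel version of $\divg E$ for which \eqref{H1} and \eqref{sigma} hold without exceptional set. The number $\sigma$ is finite. It is nonnegative, because the flux $J(r)=\int_{B_r}\divg E\simeq r^{d+\beta}$ satisfies $rJ'\le(d+\beta+\sigma+o(1))J$. \emph{For the model field, $\sigma=0$.}

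By the solution of \eqref{FFP} we mean $f(t)=S_t\fin$, where $S_t$ is the Markov semigroup recalled in Section~\ref{sec:ineq}. By the uniqueness statement in \cite[Theorem 1]{La}, this is the solution studied there. Our first result concerns the equilibrium.

\begin{theorem}\label{th:F}
If $\gamma\le2-\alpha$, no probability measure solves $\Lambda F=0$. If $\gamma>2-\alpha$, then $S_t$ has a unique invariant probability measure $F$. It has a density, and $F\gtrsim w_{\alpha+\beta}$. If moreover $\sigma/q<\alpha$, then $F\in L^p_\ell$ if and only if $\ell\prec\alpha+\beta$. In particular, if $\sigma<\alpha$, then
\begin{equation}\label{Ftail}
F(x)\simeq\w x^{-(d+\alpha+\gamma-2)}.
\end{equation}
For $E=\w x^\beta Mx$ with $M$ symmetric and positive definite, \eqref{Ftail} holds if and only if $\sigma<\alpha$.
\end{theorem}

Existence, uniqueness and the finiteness of moments are known \cite{Ku,La,KP}, and the threshold $\gamma=2-\alpha$ appears in \cite{DSC}. To our knowledge, the pointwise bounds for general fields and the threshold $\sigma=\alpha$ are new.

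The next two theorems are the main results. They are stated for data $g$ of zero mass, and the choice $g=\fin-F$ gives $S_tg=f(t)-F$. We write $\bar\ell_+=\max(\bar\ell,0)$.

\begin{theorem}\label{th:poly}
Let $2-\alpha<\gamma<2$ and $b=2-\gamma$. Let $p\in[1,\infty]$, $\ell>0$ and $\bar\ell\le\ell$. If $p>1$, assume that $\bar\ell_+>\ell_p$, which is automatic when $\sigma<b$.

\textup{(i)} Let $\mathcal N(t)=\sup\{\|S_tg\|_{p,\bar\ell}:\int g=0,\ \|g\|_{p,\ell}\le1\}$. If $\bar\ell\prec\alpha+1$, then
\begin{equation}\label{rate}
\mathcal N(t)\lesssim(1+t)^{-\frac{\min(\ell,\alpha+1)-\bar\ell_+}{b}},
\end{equation}
and the reverse inequality holds for large $t$ provided that $\bar\ell\ge0$ or $\ell\le\alpha+1$. If $\bar\ell\prec\alpha+1$ fails, then $\mathcal N(t)=\infty$ for large $t$.

\textup{(ii)} If $\bar\ell<\alpha-b<\ell$, then for every probability density $\fin\in L^p_\ell$ and for large $t$,
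\begin{equation}\label{rateF}
\|f(t)-F\|_{p,\bar\ell}\simeq t^{-\frac{\alpha-b-\bar\ell_+}b}.
\end{equation}
If in addition $E\cdot x\sim|x|^\gamma$ at infinity, then
\begin{equation}\label{const}
\|f(t)-F\|_{1}\sim\frac{2\,c_{d,\alpha}|\mathbb S^{d-1}|}{\alpha(\alpha-b)}\,(bt)^{1-\alpha/b}\qquad\text{as }t\to\infty.
\end{equation}
\end{theorem}

For the model field, the rate $t^{-(k-\bar k)/(2-\gamma)}$ of \cite[Theorem 4]{La} therefore holds, and is optimal, for all $p\in[1,\infty]$ and
\[
\frac dq\le\bar k<k\le\frac dq+\alpha+1 .
\]
A Lyapunov function for \eqref{FFP} must be integrable against $\nu$ at infinity, so the Harris method applies to the weights $\w x^\ell$ only for $\ell<\alpha$. The additional unit comes from a cancellation: to first order, the rate of jumps to a distant point does not depend on the starting point. For localized data the resulting $L^1$ decay is $t^{-(\alpha+1)/b}$, whereas these Lyapunov functions give $t^{-\alpha/b+\eps}$.

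The lower bounds also show that two statements in the arXiv version of \cite{La} need a restriction when $\gamma<2$. Theorem 4 there requires $\bar k\ge d/q$, which does hold in the range covered by its proof. Theorem 3 there requires $k<d/q+\alpha+\beta$.

\begin{theorem}\label{th:exp}
Let $\gamma\ge2$ and $p\in[1,\infty]$.

\textup{(i)} Assume that $\sigma/q<\alpha+1$ and $\ell>\ell_p$. There exists $\lambda>0$ such that
\begin{equation}\label{exp}
\|S_tg\|_{p,\ell}\lesssim e^{-\lambda t}\|g\|_{p,\ell}\qquad\text{for all $g$ of zero mass}
\end{equation}
if and only if $\ell\prec\alpha+\beta+1$.

\textup{(ii)} Assume that $\gamma>2$, $\sigma/q<\alpha$ and $\ell\prec\alpha+\beta$. Let $N=(d+\alpha)(\frac1\alpha+\frac1\beta)$. There exists $\lambda>0$ such that
\[
\|S_tg\|_{p,\ell}\lesssim t^{-N}e^{-\lambda t}\|g\|_1
\]
for all $t>0$ and all $g\in L^1$ of zero mass. In particular, if $\sigma<\alpha$, then uniformly over all probability densities $\fin$,
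\begin{equation}\label{ratio}
\Big\|\frac{f(t)}F-1\Big\|_{L^\infty}\lesssim t^{-N}e^{-\lambda t}.
\end{equation}
\end{theorem}

The condition $\ell>\ell_p$ is the condition $p<p_\gamma$ of \cite{La}. For the model field, the range $\frac{d+\beta}q<k<\min(\alpha,1)$ of that paper becomes
\[
\frac{d+\beta}q<k<\frac dq+\alpha+\beta+1,
\]
which is nonempty for every $p$. Estimate \eqref{ratio} answers the boundedness question of \cite{Lap} for all fields with $\sigma<\alpha$. For the model field neither $\ell_p$ nor $N$ can be lowered, as we check at the end of Section~\ref{sec:exp}. We do not treat the endpoint $\ell=\ell_p$, and we do not claim that \eqref{rate} is optimal when $\bar\ell<0$ and $\ell>\alpha+1$.

\medskip

Section~\ref{sec:ineq} splits $\Lambda$ into a dissipative part and a regularizing part, following the general strategy of \cite{GMM,KMN,La}. Separating the long jumps is Meyer's classical decomposition (see \cite{BGK}), and it is used at a fixed scale in \cite{La}. Here we cut at a small multiple of the distance to the origin. The dissipative part then admits polynomial weights of every order, while the other part maps $L^1$ directly to a weighted $L^\infty$ space. Section~\ref{sec:steady} contains a standard coupling argument and the proof of Theorem~\ref{th:F}. Theorems~\ref{th:poly} and~\ref{th:exp} are proved in Sections~\ref{sec:poly} and~\ref{sec:exp}.

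\section{Main estimates}\label{sec:ineq}

\subsection{Preliminaries}

Let $\Gamma_r=\{r\le|x|\le2r\}$ and $\Gamma_r'=\{r/2\le|x|\le4r\}$. For $r\ge1$, H\"older's inequality gives
\begin{equation}\label{shell}
\int_{\Gamma_r}|u|\lesssim r^{-\ell}\|u\one_{\Gamma_r}\|_{p,\ell},
\end{equation}
and likewise for $\Gamma'_r$. In particular, if $u\in L^p_\ell$ and $\int_{\Gamma_r}|u|\gtrsim r^{-s}$ for all large $r$, then $\ell\prec s$.

Let $Z$ be the L\'evy process with generator $I$, and consider
\[
X_t=x-\int_0^tE(X_s)\dd s+Z_t,\qquad Y_t=y+\int_0^tE(Y_s)\dd s+Z_t .
\]
For a fixed path of $Z$, these are ordinary differential equations for $X-Z$ and $Y-Z$. The process $Y$ may explode. The process $X$ does not, since
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}|X-Z|^2=-E(X)\cdot X+E(X)\cdot Z
\]
is negative when $|X|$ is large compared with $1+|Z|$. It depends continuously on $x$. For a finite measure $f$ we define $\w{S_tf,\varphi}=\int\EE_x\varphi(X_t)f(\mathrm dx)$. With $\Lambda^*=I-E\cdot\nabla$, It\^o's formula gives
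\begin{equation}\label{weak}
\w{S_tf,\varphi}=\w{f,\varphi}+\int_0^t\w{S_sf,\Lambda^*\varphi}\dd s,\qquad\varphi\in C_c^\infty.
\end{equation}
We will often use the test functions $\varphi_r=\varphi(\cdot/r)$, for which
\begin{equation}\label{test}
\Lambda^*\varphi_r=r^{-\alpha}(I\varphi)(\cdot/r)-E\cdot\nabla\varphi_r .
\end{equation}
The function $I\varphi$ and its derivatives are bounded. If $\varphi$ is supported in $\Gamma_1$, then $|E\cdot\nabla\varphi_r|\lesssim r^\beta\one_{\Gamma_r}$, and $\nabla I\varphi(0)=-\int\varphi\nabla\nu$ can be any prescribed vector. For $g$ of zero mass and $j\in(1,2]$, Taylor's formula then yields
\begin{equation}\label{taylor}
\Big|\w{g,\Lambda^*\varphi_r}-r^{-\alpha-1}\nabla I\varphi(0)\cdot\int xg\Big|\lesssim r^{-\alpha-j}\|g\|_{1,j}+r^\beta\int_{\Gamma_r}|g|.
\end{equation}

\subsection{Splitting into short and long jumps}

In the rest of this section, $\beta>-\alpha$. Let $\delta\in(0,1/4]$. A jump between $x$ and $y$ is called \emph{long} if
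\[
|x-y|>\delta\max(\w x,\w y),
\]
and \emph{short} otherwise. It is short if $|x-y|\le\delta\w x$, and long if $|x-y|>2\delta\w x$. Let $a(x,y)$ be equal to $\nu(x-y)$ for long jumps and to $0$ for short ones. Let $\tau$ be the time of the first long jump of $X$, and define
\[
Af(x)=\int a(x,y)f(\mathrm dy),\qquad\w{T_tf,\varphi}=\int\EE_x[\varphi(X_t);\,t<\tau]\,f(\mathrm dx).
\]
The positive semigroup $T_t$ decreases when $\delta$ decreases. \emph{Hence an upper bound on $T_t$ proved for one value of $\delta$ holds for all smaller values, with the same constant.}

Long jumps have size at least $\delta$, so there are finitely many of them in $[0,t]$. We decompose according to the last one. The Markov property and the compensation formula give the Duhamel formula
\begin{equation}\label{duhamel}
S_t=T_t+\int_0^tT_{t-s}AS_s\dd s .
\end{equation}

\begin{lem}[Long jumps]\label{lem:A}
We have $|Af|\le c_{d,\alpha}\delta^{-d-\alpha}\|f\|_1w_\alpha$. If $g$ has zero mass and $i\in[0,1]$, then $|Ag|\le C_\delta\|g\|_{1,i}\,w_{\alpha+i}$. Finally, $a(x,y)\simeq w_\alpha(x)$ when $\w y\le\w x/4$.
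\end{lem}

\begin{demo}{Lemma~\ref{lem:A}}
By definition, $a(x,y)\le c_{d,\alpha}(\delta\w x)^{-d-\alpha}$. If $\w y\le\w x/4$, then $|x-y'|\ge\frac34\w x$ for every $y'$ in the segment $[0,y]$, so that $a(x,y')=\nu(x-y')$. This proves the last claim, and shows that for all $x$ and $y$,
\[
|a(x,y)-a(x,0)|\le C_\delta\,w_\alpha(x)\min(1,\w y/\w x).
\]
If $g$ has zero mass, then $Ag(x)=\int(a(x,y)-a(x,0))g(\mathrm dy)$, and the second claim follows.
\end{demo}

Let $\hat\tau$ be the first time at which $Y$ explodes or makes a long jump. We set
\[
D_t=\int_0^t\divg E(X_s)\dd s,\qquad\hat D_t=\int_0^t\divg E(Y_s)\dd s .
\]

\begin{lem}[Time reversal]\label{lem:rev}
The semigroups $S_t$ and $T_t$ preserve $L^1$. For every Borel function $\Psi\ge0$,
\[
\int\EE_x[\Psi(x,X_t,D_t);\,t<\tau]\dd x=\int\EE_y[\Psi(Y_t,y,\hat D_t)\,e^{\hat D_t};\,t<\hat\tau]\dd y .
\]
In particular, $T_tf(y)=\EE_y[f(Y_t)e^{\hat D_t};\,t<\hat\tau]$.
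\end{lem}

\begin{demo}{Lemma~\ref{lem:rev}}
Fix a path of $Z$ with no jump at time $t$. The reversed path $s\mapsto X_{(t-s)-}$ solves the equation of $Y$ on $[0,t]$, with initial point $y=X_t$ and with noise $Z_{(t-s)-}-Z_t$. This noise has the same law as $Z$. Hence $x\mapsto X_t$ is a locally bi-Lipschitz bijection from $\R^d$ onto the set of points $y$ from which the reversed equation has a solution on $[0,t]$. This gives the first claim. By Liouville's formula, the Jacobian is $e^{-D_t}$ almost everywhere. Since the definition of a long jump is symmetric, a path has a long jump if and only if its reversal has one. We change variables for each path and take expectations.
\end{demo}

\begin{lem}[Short times]\label{lem:short}
There is $\eps_\delta\in(0,1)$ with the following property. Each of the processes $X$ and $Y$, started at any point $x$, stays in $B(x,\delta\w x/4)$ and makes no long jump up to time $\eps_\delta\w x^{-\beta}$, with probability at least $3/4$. Consequently, for $f\ge0$,
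\begin{equation}\label{Tlow}
T_tf(y)\gtrsim\inf_{B(y,\w y/4)}f\qquad\text{if }t\le\eps_\delta\w y^{-\beta}.
\end{equation}
\end{lem}

\begin{demo}{Lemma~\ref{lem:short}}
We have $\w x^{-\beta}\le\w x^\alpha$. By scaling, if $\eps_\delta$ is small, then $|Z|\le\delta\w x/10$ on the whole time interval with probability at least $3/4$. Until the exit from the ball, the drift contributes at most $C\eps_\delta\w x\le\delta\w x/10$. So there is no exit on this event, and jumps inside the ball are short. On the same event $\hat D_t$ is bounded, by \eqref{H1}. Lemma~\ref{lem:rev} now gives \eqref{Tlow}.
\end{demo}

\subsection{Inequalities for the dissipative part}

When $\beta<0$, we set
\[
b=-\beta,\qquad R_t=(1+t)^{1/b}.
\]
Thus $R_t$ is the distance from which the force brings a particle back in a time of order $t$. In this case we call $(p,\ell)$ \emph{admissible} if $\ell>\ell_p$ or $(p,\ell)=(1,0)$.

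\begin{prop}\label{prop:T}
Let $p\in[1,\infty]$. The following estimates hold for all sufficiently small $\delta$. When $p=1$, they also hold for measures $f$.

\textup{(a)} Let $\beta\ge0$, $\ell>\ell_p$ and $\theta=\frac{\alpha\beta}{\alpha+\beta}$. Then $\|T_tf\|_{p,\ell}\le e^{-c\delta^{-\theta}t}\|f\|_{p,\ell}$, with $c>0$ independent of $\delta$.

\textup{(b)} Let $\beta<0$ and $n>0$, and let $(p,\ell)$ be admissible. Then $\|T_tf\|_{p,\ell}\lesssim\|\min(1,\w x/R_t)^nf\|_{p,\ell}$.

\textup{(c)} Let $\ell>\ell_p$. Let $\lambda=0$ if $\beta<0$, and let $\lambda\ge0$ be small if $\beta\ge0$. Then
\[
\Big\|\int_0^\infty e^{\lambda t}T_tf\dd t\Big\|_{p,\ell+\beta/p}\lesssim\|f\|_{p,\ell-\beta/q}.
\]
\end{prop}

\begin{demo}{Proposition~\ref{prop:T}}
We may assume that $f\ge0$.

\step{1. Two supermartingales}
Let $m_s(x)=e^{\psi_s(x)}$ be a smooth weight such that $|\nabla^j\psi_s|\le K\w x^{-j}$ for $j=1,2$. The processes $X$ and $Y$, killed at their first long jump, have generators $I_\delta-E\cdot\nabla$ and $I_\delta+E\cdot\nabla$, where
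\[
I_\delta u(x)=\mathrm{p.v.}\int_{\text{short}}\big(u(y)-u(x)\big)\nu(x-y)\dd y-u(x)\int a(x,y)\dd y .
\]
Take $u=m_s$ or $u=1/m_s$. We use a second order Taylor expansion where $|x-y|\le\delta\w x$. For the remaining short jumps, which satisfy $|x-y|\le2\delta\w x$, we use a first order expansion. This bounds the first integral by $C_K\delta\,(\delta\w x)^{-\alpha}u(x)$. On the other hand,
\begin{equation}\label{kill}
\int a(x,y)\dd y\ge2c_0(\delta\w x)^{-\alpha},\qquad2c_0:=\int_{|z|>2}\nu .
\end{equation}
Hence $I_\delta u\le-c_0(\delta\w x)^{-\alpha}u$ when $\delta$ is small in terms of $K$. Let
\[
\Phi:=\partial_s\psi_s-E\cdot\nabla\psi_s+\frac{\divg E}q-c_0(\delta\w x)^{-\alpha}.
\]
By It\^o's formula, each of the nonnegative processes
\begin{equation}\label{super}
m_s(X_s)\,e^{D_s/q}\,\one_{s<\tau}\qquad\text{and}\qquad m_{t-s}(Y_s)^{-1}e^{\hat D_s/q}\,\one_{s<\hat\tau}
\end{equation}
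has drift at most $\Phi$ times itself, where $\Phi$ is evaluated at $(s,X_s)$ and $(t-s,Y_s)$ respectively. Suppose that $\Phi\le0$ on $[0,t]\times\R^d$. Stopping at the exit from large balls and using Fatou's lemma, we obtain
\begin{equation}\label{two}
\EE_x[Q_te^{D_t/q}]\le1,\qquad\EE_y[\hat Q_te^{\hat D_t/q}]\le1,
\end{equation}
where $Q_t=\frac{m_t(X_t)}{m_0(x)}\one_{t<\tau}$ and $\hat Q_t=\frac{m_t(y)}{m_0(Y_t)}\one_{t<\hat\tau}$.

\step{2. Schur test}
For $u,v\ge0$, H\"older's inequality gives
\[
\int\EE_x[Q_tu(x)v(X_t)]\dd x\le\Big(\int\EE_x[Q_te^{D_t/q}]u^p\dd x\Big)^{\frac1p}\Big(\int\EE_x[Q_te^{-D_t/p}v(X_t)^q]\dd x\Big)^{\frac1q},
\]
with the usual modification if $p=1$ or $p=\infty$. By Lemma~\ref{lem:rev}, the last integral equals $\int\EE_y[\hat Q_te^{\hat D_t/q}]v^q\dd y$. By \eqref{two}, the right-hand side is thus at most $\|u\|_{L^p}\|v\|_{L^q}$. Taking $u=m_0f$, we conclude that $\Phi\le0$ implies
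\begin{equation}\label{contr}
\|m_tT_tf\|_{L^p}\le\|m_0f\|_{L^p}.
\end{equation}
For $p=1$ only the first bound in \eqref{two} is used, so $f$ may be a measure.

\step{3. Proof of \textup{(a)} and \textup{(c)}}
Let $k=\ell+d/q$, so that $k>(d+\beta+\sigma)/q$. By \eqref{H2} and \eqref{sigma}, there is $c_1>0$ such that
\begin{equation}\label{conf}
\frac{\divg E}q-k\frac{E\cdot x}{\w x^2}\le-2c_1\w x^\beta\qquad\text{outside a ball.}
\end{equation}
Inside this ball the left-hand side is bounded. For $m_s=e^{\lambda s}\w x^k$ and small $\delta$, we therefore have everywhere
\[
\Phi\le\lambda-2c_1\w x^\beta-\tfrac{c_0}2(\delta\w x)^{-\alpha}.
\]
If $\beta\ge0$, then $\max(r^\beta,(\delta r)^{-\alpha})\ge\delta^{-\theta}$ for all $r>0$. We can thus take $\lambda=c\delta^{-\theta}$ in \eqref{contr}, which proves (a).

For $\lambda$ as in (c), we have $\Phi\le-h$ with $h=c_1\w x^\beta$. Keeping the drift of the processes \eqref{super}, we get
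\[
\int_0^\infty\EE_x[Q_te^{D_t/q}h(X_t)]\dd t\le1,\qquad\int_0^\infty\EE_y[\hat Q_te^{\hat D_t/q}h(Y_t)]\dd t\le1 .
\]
We repeat Step 2 with an additional integration in time, and find
\[
\int_0^\infty\!\!\int\EE_x\Big[Q_t\cdot u(x)h(X_t)^{1/p}\cdot v(X_t)h(x)^{1/q}\Big]\dd x\dd t\le\|u\|_{L^p}\|v\|_{L^q}.
\]
The choice $u=h^{-1/q}\w x^kf$ gives (c).

\step{4. Proof of \textup{(b)}}
We use weights depending on time, as is usual in subgeometric ergodicity \cite{DFG}. If $\ell>\ell_p$, let
\[
m_s(x)=\w x^k\Big(\frac{\w x^b+\eps s}{\w x^b+\eps t}\Big)^{n/b},\qquad0\le s\le t .
\]
The constant $K$ does not depend on $s$, $t$ or $\eps$. The second factor is nondecreasing in $|x|$, so its contribution to $-E\cdot\nabla\psi_s$ is nonpositive for large $|x|$. Moreover $\partial_s\psi_s\le\frac{n\eps}b\w x^\beta$. By \eqref{conf}, $\Phi\le0$ outside a fixed ball if $\eps$ is small. Inside this ball, $\Phi\le0$ if $\delta$ is small. Since $m_t=\w x^k$ and $m_0\lesssim\w x^k\min(1,\w x/R_t)^n$, (b) follows from \eqref{contr}.

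If $(p,\ell)=(1,0)$, let $m_s=(\w x^b+\eps s)^{n/b}$. Then $\partial_s\psi_s-E\cdot\nabla\psi_s$ has the sign of $\eps-b\w x^{b-2}E\cdot x$, which is negative for small $\eps$ and large $|x|$. Again $\Phi\le0$ for small $\delta$, and \eqref{two} gives
\begin{equation}\label{surv}
\PP_x(\tau>t)\lesssim\min(1,\w x/R_t)^n .
\end{equation}
This is (b) in the remaining case.
\end{demo}

\begin{cor}\label{cor:T}
Let $\delta$ be small enough. If $\sigma/q<s$ and $\ell\prec s+\beta$, then for $\lambda$ as in Proposition~\ref{prop:T}\textup{(c)},
\begin{equation}\label{res}
\int_0^\infty e^{\lambda t}T_tw_s\dd t\in L^p_\ell .
\end{equation}
If $\beta<0$ and $(p,\ell)$ is admissible, then
\begin{equation}\label{Tdecay}
\|T_tf\|_{p,\ell}\lesssim R_t^{\ell-s}\|f\|_{p,s}\quad(\ell\le s),\qquad\|T_tw_s\|_{p,\ell}\lesssim R_t^{\ell-s}\quad(\ell\prec s).
\end{equation}
If $\beta<0$ and $0\le j<s$, then for every $p$,
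\begin{equation}\label{Tdecay1}
\|T_tf\|_{1,j}\lesssim R_t^{j-s}\|f\|_{p,s}.
\end{equation}
\end{cor}

\begin{demo}{Corollary~\ref{cor:T}}
The assumptions of \eqref{res} allow us to choose $\ell'$ with $\ell'>\ell_p$, $\ell'\ge\ell-\beta/p$ and $\ell'\prec s+\beta/q$. We apply (c) with this index. The other bounds follow from (b) with $n$ large. For \eqref{Tdecay1}, we sum \eqref{shell} over dyadic values of $r$.
\end{demo}

\section{The steady state and its tail}\label{sec:steady}

\subsection{A first estimate in total variation}

The next proposition is a standard consequence of the method of Harris. We include a proof because we need its exact form. The concavity argument is that of \cite{JR}.

\begin{prop}\label{prop:harris}
Let $\beta>-\alpha$. There is a unique invariant probability measure $F$, and $\|S_tf-F\|_1\to0$ for every probability measure $f$. For $g$ of zero mass,
\begin{align}
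\|S_tg\|_1&\lesssim R_t^{-j}\|g\|_{1,j}&&\text{if $\beta<0$ and $0\le j\le b$},\label{harris1}\\
\|S_tg\|_1&\lesssim e^{-\lambda t}\|g\|_{1,j}&&\text{if $\beta\ge0$ and $j>0$, with $\lambda=\lambda(j)>0$}.\label{harris2}
\end{align}
\end{prop}

\begin{demo}{Proposition~\ref{prop:harris}}
In this proof we set $b=0$ when $\beta\ge0$.

\step{1. Lyapunov condition}
Let $b<k<\alpha$, $V=\w x^k$ and $W=\w x^{k-b}$. Since $|V(x+z)+V(x-z)-2V(x)|\lesssim\min(|z|^2,|z|^k)$, the function $IV$ is bounded. Hence $\Lambda^*V\le C-cW$, and
\begin{equation}\label{lyap}
\EE_xV(X_t)+c\int_0^t\EE_xW(X_s)\dd s\le V(x)+Ct .
\end{equation}
As $W\to\infty$ at infinity, the Krylov--Bogolyubov argument provides an invariant probability measure $F$. We also have, with new constants,
\[
\EE_xV(X_1)\le V(x)-cW(x)+C .
\]
If $\beta\ge0$, then $W=V$ and this follows from It\^o's formula applied to $e^{ct}V(X_t)$. If $\beta<0$, it follows from \eqref{lyap}, because Lemma~\ref{lem:short} gives $\EE_xW(X_s)\gtrsim W(x)$ for $s\le\eps_\delta$.

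\step{2. Positivity condition}
Fix $R$ such that $cW\ge4C$ outside $B_R$. By \eqref{lyap}, there is $R'$ such that $S_s\delta_x(B_{R'})\ge1/2$ for $x\in B_R$ and $s\le1$. By Lemma~\ref{lem:A}, $AS_s\delta_x\gtrsim w_\alpha$ outside a fixed ball. We insert this in \eqref{duhamel} and use \eqref{Tlow} for $s$ close to $1$. We obtain $S_1\delta_x\ge\kappa\mu$ for all $x\in B_R$, where $\kappa>0$ and $\mu$ is the uniform distribution on a distant unit ball.

\step{3. Coupling}
By Step 2, two copies of the chain $(X_n)_{n\in\mathbb N}$ admit a Markov coupling which stays on the diagonal once there, and which reaches it in one step from $B_R\times B_R$ with probability at least $\kappa$. Let
\[
U(x,x')=\big(2C/\kappa+V(x)+V(x')\big)\one_{x\ne x'},
\]
and let $U_1$ be the value of $U$ after one step. Off the diagonal,
\[
\EE U_1\le U-c\big(W(x)+W(x')\big)+2C-2C\one_{B_R\times B_R}\le U-c'U^{1-b/k}.
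\]
If $\beta\ge0$, iteration gives $\|S_t(\delta_x-\delta_0)\|_1\lesssim e^{-\lambda t}\w x^k$. If $\beta<0$, concavity gives $\EE U_1^{b/k}\le U^{b/k}-c'b/k$ off the diagonal. The expected meeting time from $(x,0)$ is then $O(\w x^b)$, so that $\|S_t(\delta_x-\delta_0)\|_1\lesssim\min(1,\w x/R_t)^b$. All the remaining claims follow by writing $g=\int(\delta_x-\delta_0)g(\mathrm dx)$ for $g$ of zero mass.
\end{demo}

\subsection{Pointwise bounds}

\begin{demo}{Theorem~\ref{th:F}}
We begin with an inequality valid for every $\gamma$.

\step{1. Mass of the shells}
Let $F$ be a probability measure such that $\w{F,\Lambda^*\varphi}=0$ for all $\varphi\in C_c^\infty$. Take $\varphi\ge0$ nonzero and supported in $\Gamma_1$. Then $I\varphi\ge0$ outside $\Gamma_1$, and $I\varphi\ge c>0$ on $B_{1/2}$. By \eqref{test},
\[
r^{-\alpha}F(B_{r/2})\lesssim(r^{-\alpha}+r^\beta)F(\Gamma_r).
\]
So $F$ has unbounded support. If $\beta\le-\alpha$, then $F(\Gamma_r)\gtrsim1$ for all large $r$, which is impossible.

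\step{2. Upper and lower bounds}
Let $\beta>-\alpha$, and let $F$ be given by Proposition~\ref{prop:harris}. By Proposition~\ref{prop:T} with $p=1$, we have $\PP_x(\tau>t)\to0$ for each $x$, and so $\|T_tF\|_1\to0$. Letting $t\to\infty$ in \eqref{duhamel}, we find
\begin{equation}\label{Frep}
F=\int_0^\infty T_sAF\dd s .
\end{equation}
Since $AF\lesssim w_\alpha$, the measure $F$ has a density. By \eqref{res}, it belongs to $L^p_\ell$ if $\sigma/q<\alpha$ and $\ell\prec\alpha+\beta$.

The function $AF$ is lower semicontinuous by Fatou's lemma, and it is positive because $F$ has unbounded support. Together with Lemma~\ref{lem:A}, this shows that $AF\gtrsim w_\alpha$ on $\R^d$. Now \eqref{Tlow} and \eqref{Frep} give $F\gtrsim\w x^{-\beta}w_\alpha=w_{\alpha+\beta}$. In particular, the condition $\ell\prec\alpha+\beta$ is necessary.

\step{3. The threshold}
Let $E=\w x^\beta Mx$, and let $\mu_1$ be the least eigenvalue of $M$. A direct computation gives $\sigma=\tr M/\mu_1-d$. Assume \eqref{Ftail}. The functions $H_r(x)=r^{d+\alpha}\w{rx}^\beta F(rx)$ are then bounded by $C|x|^{-d-\alpha}$. Along a sequence $r\to\infty$, they converge weakly on $\R^d\setminus\{0\}$ to some $H\ge0$ with the same bound. For $\varphi\in C_c^\infty(\R^d\setminus\{0\})$, \eqref{test} gives
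\[
\int H_r\,Mx\cdot\nabla\varphi=\w{F,(I\varphi)(\cdot/r)}\longrightarrow I\varphi(0)=\int\nu\varphi .
\]
Thus $\divg(HMx)=-\nu$ away from the origin. Integrating along the flow $e^{sM}$, we get for every $t$
\[
\int_0^te^{s\tr M}\nu(e^{sM}x)\dd s\le H(x)\le C|x|^{-d-\alpha}\qquad\text{for almost every }x.
\]
The outer terms are continuous, so the inequality between them holds at a unit eigenvector for $\mu_1$. Hence $\int_0^\infty e^{s\mu_1(\sigma-\alpha)}\dd s<\infty$, that is, $\sigma<\alpha$.
\end{demo}

\section{Optimal polynomial convergence for $\gamma\in(2-\alpha,2)$}\label{sec:poly}

In this section $0<b<\alpha$.

\subsection{Upper bound}

We improve \eqref{harris1} step by step, using the cancellation in Lemma~\ref{lem:A}. Each estimate involving $T_t$ is understood for $\delta$ small enough, depending on the exponents. This causes no difficulty, since $S_t$ does not depend on $\delta$.

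\begin{prop}\label{prop:boot}
Let $0<\ell\le\alpha+1$. Let $g\in L^1$ have zero mass and satisfy $\|T_tg\|_{1,j}\lesssim R_t^{j-\ell}$ for all $j\in[0,\ell)$. Then for every admissible $(p,j)$ with $0\le j\le\ell$ and $j\prec\alpha+1$,
\[
\|S_tg-T_tg\|_{p,j}\lesssim R_t^{j-\ell}.
\]
The constant depends on $g$ only through the constants in the hypothesis.
\end{prop}

\begin{demo}{Proposition~\ref{prop:boot}}
Let $u_j(t)=\|S_tg\|_{1,j}$. By \eqref{duhamel}, Lemma~\ref{lem:A} and \eqref{Tdecay},
\begin{equation}\label{conv}
\|S_tg-T_tg\|_{p,j}\lesssim\int_0^tR_{t-s}^{\,j-\alpha-i}u_i(s)\dd s\qquad\text{if }i\in[0,1]\text{ and }j\prec\alpha+i .
\end{equation}
Different values of $i$ may be used on different parts of $[0,t]$. For a real number $v\le\ell$, consider the property
\[
(\mathrm P_v)\qquad\qquad u_j(t)\lesssim R_t^{j-v}\quad\text{for all }j\in[0,\ell).
\]

\step{1. $(\mathrm P_v)$ holds for some negative $v$}
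The function $u_0$ is bounded. By \eqref{conv}, $u_j(t)\lesssim1+t\sup_{[0,t]}u_i$ whenever $i\in[0,1]$ and $j<\min(\ell,\alpha+i)$. Steps of size $\alpha/2$ reach all $j<\ell$ with $j\le1$. If $\ell>1$, one more step reaches all $j<\ell$. Hence $u_j(t)\lesssim(1+t)^{2/\alpha+2}$ for every $j<\ell$.

\step{2. A gain in the Duhamel term}
Fix $0<\eta<\min(\ell,b,\alpha-b)$. Since $\alpha-\eta>b$, we have
\[
\int_0^tR_s^{\,z}\dd s\lesssim1+R_t^{\,z+\alpha-\eta}\qquad\text{for every }z\in\R.
\]
Assume $(\mathrm P_v)$, and let $(p,j)$ be as in the statement.

On $[0,t/2]$ we take $i=1$ if $\ell>1$, and $i\in((\ell-\alpha)_+,\ell)$ otherwise. In both cases $i<\ell\le\alpha+i$ and $j\prec\alpha+i$. Up to a constant, this part of \eqref{conv} is at most
\[
R_t^{j-\alpha-i}\big(1+R_t^{i-v+\alpha-\eta}\big)\le R_t^{j-\ell}+R_t^{j-\eta-v}.
\]
On $[t/2,t]$ we take $i=\min(1,(j-\eta)_+)$. Again $i<\ell$ and $j\prec\alpha+i$. Up to a constant, this part is at most $R_t^{i-v}(1+R_t^{j-i-\eta})$. Altogether,
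\begin{equation}\label{gain}
\|S_tg-T_tg\|_{p,j}\lesssim R_t^{j-\ell}+R_t^{(j-\eta)_+-v}.
\end{equation}

\step{3. Iteration}
Let $v'=\min(\ell,v+\eta)$. With $p=1$, \eqref{gain} gives $u_j\lesssim R_t^{j-v'}$ for $\eta\le j<\ell$. By \eqref{harris1} applied to $S_{t/2}g$,
\[
u_0(t)\lesssim R_t^{-\eta}u_\eta(t/2)\lesssim R_t^{-v'}.
\]
H\"older's inequality covers $0<j<\eta$. Thus $(\mathrm P_v)$ implies $(\mathrm P_{v'})$, and we reach $(\mathrm P_\ell)$ in finitely many steps. Then \eqref{gain} with $v=\ell$ is the claim.
\end{demo}

\subsection{Optimality for data of zero mass}

By Lemma~\ref{lem:short}, there is $K_0$ such that
\begin{equation}\label{stay}
\PP_x(X_t\in\Gamma'_r,\ t<\tau)\ge\tfrac34\qquad\text{if }x\in\Gamma_r\text{ and }r\ge K_0R_t .
\end{equation}

\begin{demo}{Theorem~\ref{th:poly}(i)}
For \eqref{rate}, the monotonicity of the norms lets us replace $\ell$ by $\min(\ell,\alpha+1)$ and $\bar\ell$ by $\bar\ell_+$. By \eqref{Tdecay1}, Proposition~\ref{prop:boot} applies uniformly to all $g$ of zero mass with $\|g\|_{p,\ell}\le1$. Together with \eqref{Tdecay}, it gives \eqref{rate}. We turn to the lower bounds.

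\step{1. Distant data}
Let $g=\mu_r-\mu_0$, where $\mu_r$ and $\mu_0$ are the uniform distributions on $\Gamma_r$ and $B_1$. By \eqref{lyap} and Proposition~\ref{prop:harris}, there is $r_0$ such that $S_t\mu_0(B_{r_0})\ge3/4$ for all $t$. Take $r=KR_t$ with $K>\max(K_0,2r_0)$. By \eqref{stay}, $|S_tg|$ has mass at least $1/2$ on each of $B_{r_0}$ and $\Gamma'_r$. So $\|S_tg\|_{p,\bar\ell}\gtrsim R_t^{\bar\ell_+}$ by \eqref{shell}, while $\|g\|_{p,\ell}\simeq R_t^\ell$. This settles the case $\ell\le\alpha+1$.

\step{2. A localized datum}
Fix $j\in(1,2]$ and $\ell'$ such that $j+b<\ell'<\alpha+1$. By \eqref{rate},
\begin{equation}\label{intj}
\int_0^\infty\|S_sg\|_{1,j}\dd s\lesssim\|g\|_{1,\ell'}\qquad\text{for $g$ of zero mass.}
\end{equation}
Hence $\mathcal M(g)=\int_0^\infty\!\int x\,S_sg\dd x\dd s$ is a continuous linear map on the functions of zero mass in $L^1_{\ell'}$. It is not identically zero. Otherwise $\mathcal M(S_tg)=0$ for all $t$, so that $\int xS_tg=0$ for almost every $t$. As $t\to0$, $S_tg$ converges narrowly to $g$ and stays bounded in $L^1_j$. We would get $\int xg=0$ for every such $g$, which is absurd.

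By density, we can therefore fix $g\in C_c^\infty$ of zero mass with $\mathcal M(g)\ne0$. We then fix $\varphi\in C_c^\infty$ supported in $\Gamma_1$ with $\nabla I\varphi(0)\cdot\mathcal M(g)=1$.

\step{3. The tail of $S_tg$}
The operators $T_s$ are uniformly bounded on $L^1$ and on $L^1_3$. Hence, for $r\ge1$,
\[
\int_{\Gamma_r}T_sw_{\alpha+1}\lesssim r^{-3}\|w_{\alpha+1}\one_{B_r}\|_{1,3}+\|w_{\alpha+1}\one_{B_r^c}\|_1\lesssim r^{-\alpha-1}.
\]
Since $|g|\lesssim w_{\alpha+1}$, it follows from \eqref{duhamel}, Lemma~\ref{lem:A} with $i=1$, and \eqref{intj} that $\int_{\Gamma_r}|S_sg|\lesssim r^{-\alpha-1}$ uniformly in $s$. For large $r$, \eqref{weak} and \eqref{taylor} now give
\[
r^{\alpha+1}\w{S_tg,\varphi_r}=\nabla I\varphi(0)\cdot\int_0^t\!\!\int x\,S_sg\dd x\dd s+O(r^{1-j})+O(tr^{-b}).
\]
The right-hand side is at least $1/2$ if $t$ and $K$ are large and $r\ge KR_t$. For all such $t$ and $r$ we thus have $\int_{\Gamma_r}|S_tg|\gtrsim r^{-\alpha-1}$. By \eqref{shell}, $\|S_tg\|_{p,\bar\ell}\gtrsim R_t^{\bar\ell-\alpha-1}$, and this norm is infinite unless $\bar\ell\prec\alpha+1$. This proves the remaining claims.
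\end{demo}

\subsection{The leading term of $f-F$}

We now show that the distance to equilibrium is governed by the part of $F$ which has not had time to come back from far away. Expansions of this type are familiar in renewal theory, see for instance \cite{Go}.

\begin{demo}{Theorem~\ref{th:poly}(ii)}
Let $\omega=\alpha-b$ and $g=F-\fin$.

\step{1. Upper bound}
By \eqref{Frep}, $T_tF=\int_t^\infty T_sAF\dd s$. For any admissible $(p',j)$ with $j<\omega$, \eqref{Tdecay} gives
\[
\|T_tF\|_{p',j}\lesssim\int_t^\infty R_s^{j-\alpha}\dd s\lesssim R_t^{j-\omega}.
\]
The term $T_t\fin$ is controlled by \eqref{Tdecay} and \eqref{Tdecay1}. So Proposition~\ref{prop:boot} applies to $g$, with $\omega$ in place of $\ell$. It gives the upper bound in \eqref{rateF}, as well as $\|S_tg\|_1\lesssim R_t^{-\omega}$.

\step{2. The surviving mass}
From now on $\delta$ is small and fixed. Let $\Theta(t)=\|T_tF\|_1$ and $r=K_0R_t$. By Theorem~\ref{th:F}, \eqref{stay} and Step 1,
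\begin{equation}\label{Theta}
R_t^{-\omega}\lesssim\int_{\Gamma_r'}T_tF\le\Theta(t)\lesssim R_t^{-\omega}.
\end{equation}
For fixed $s$ and $t\to\infty$, we have
\begin{equation}\label{slow}
\Theta(t)-\Theta(t+s)=\int_t^{t+s}\|T_{s'}AF\|_1\dd s'\lesssim sR_t^{-\alpha}=o(\Theta(t)),\qquad\|T_t\fin\|_1=o(\Theta(t)).
\end{equation}
The function $T_sF$ is nonincreasing in $s$. By the compensation formula and \eqref{kill},
\[
\Theta(t-1)-\Theta(t)=\int_{t-1}^t\|AT_sF\|_1\dd s\gtrsim\int\w x^{-\alpha}T_tF .
\]
Hence the probability densities $T_tF/\Theta(t)$ tend to $0$ in $L^1_{\mathrm{loc}}$.

\step{3. Expansion}
Let $h(t)=S_tg-T_tg$ and $0<\eta<\min(b,\omega)$. By \eqref{slow}, $\int h(t)\sim-\Theta(t)$. Since $\alpha-\eta>\max(b,\omega)$, \eqref{conv} with $i=0$ gives
\[
\|h(t)\|_{1,\eta}\lesssim\int_0^tR_{t-s}^{\eta-\alpha}R_s^{-\omega}\dd s\lesssim R_t^{-\omega}\lesssim\Theta(t).
\]
By Proposition~\ref{prop:harris}, $\eps_s:=\sup_x\w x^{-\eta}\|S_s\delta_x-F\|_1$ tends to $0$ as $s\to\infty$. Moreover,
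\[
\Big\|S_sh(t)-F\int h(t)\Big\|_1\le\eps_s\|h(t)\|_{1,\eta}\lesssim\eps_s\Theta(t).
\]
On the other hand, $h(t+s)-S_sh(t)=(S_s-T_s)T_tg$. As $S_s-T_s$ is a positive operator, the $L^1$ norm of this function is at most $\Theta(t)-\Theta(t+s)+\|T_t\fin\|_1$, which is $o(\Theta(t))$. Letting $t\to\infty$ and then $s\to\infty$, we find that $h(t)/\Theta(t)\to-F$ in $L^1$. In other words,
\begin{equation}\label{expansion}
f(t)-F=\Theta(t)F-T_tF+o(\Theta(t))\qquad\text{in }L^1 .
\end{equation}
By Step 2, it follows that $\|f(t)-F\|_1\sim2\Theta(t)$ and that $(f(t)-F)/\Theta(t)\to F$ in $L^1_{\mathrm{loc}}$. The latter gives the lower bound in \eqref{rateF} for $\bar\ell\le0$. For $\bar\ell>0$, \eqref{Theta} and \eqref{expansion} give $\int_{\Gamma'_r}|f(t)-F|\gtrsim R_t^{-\omega}$, and we conclude by \eqref{shell}.

\step{4. Mass of the tail of $F$}
Assume now that $E\cdot x\sim|x|^\gamma$, and let $c_*=c_{d,\alpha}|\mathbb S^{d-1}|$. Let $0\le\chi\in C_c^\infty(0,\infty)$ and $\varphi(x)=\int_0^{|x|}\chi$. Up to an additive constant, $\varphi$ is a test function. By \eqref{test}, as $r\to\infty$,
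\[
(1+o(1))\,r^\omega\int\Big(\frac{|x|}r\Big)^{1-b}\chi\Big(\frac{|x|}r\Big)F\dd x=\w{F,(I\varphi)(\cdot/r)}\longrightarrow\int\varphi\,\nu=\frac{c_*}\alpha\int_0^\infty\chi(\rho)\rho^{-\alpha}\dd\rho .
\]
So the image of $r^\omega F$ under $x\mapsto|x|/r$ converges vaguely on $(0,\infty)$ to $\frac{c_*}\alpha\rho^{-1-\omega}\dd\rho$. This gives an equivalent of $F(\Gamma_r)$. Summing over dyadic shells, we get
\begin{equation}\label{tailmass}
F(\{|x|>r\})\sim\frac{c_*}{\alpha\omega}\,r^{-\omega}.
\end{equation}

\step{5. Equivalent of $\Theta$}
Let $\rho_t=(bt)^{1/b}$, and fix $\xi\in(0,1/2)$ and a small $\eps>0$. Since $b<\alpha$, we have $\sup_{[0,t]}|Z|=o(\rho_t)$ on an event whose probability tends to $1$. On this event, as long as $|X_s-Z_s|\ge\eps\rho_t$, no long jump occurs and
\[
\frac{\mathrm d}{\mathrm ds}|X_s-Z_s|^b=-b+o(1),
\]
uniformly in $s\le t$ and in the starting point $x$.

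If $|x|\ge(1+\xi)\rho_t$, this regime lasts up to time $t$, provided that $\eps$ is small in terms of $\xi$. Hence $\PP_x(\tau>t)\to1$ uniformly in such $x$.

If $|x|\le(1-\xi)\rho_t$, then $X$ enters the ball of radius $2\eps\rho_t$ before time $(1-\xi')t$, where $\xi'>0$ depends only on $\xi$ and $b$. We apply the strong Markov property and \eqref{surv} with some $n>\omega$. This gives $\PP_x(\tau>t)\le C_\xi\eps^n+o(1)$. As $\eps$ is arbitrary, $\PP_x(\tau>t)\to0$ uniformly in such $x$.

Finally, by \eqref{surv} and \eqref{tailmass}, the ball $\{|x|\le\xi\rho_t\}$ contributes $O(\xi^{n-\omega}\rho_t^{-\omega})$ to $\Theta(t)=\int\PP_x(\tau>t)F\dd x$. We use \eqref{tailmass} on the other regions, and let $t\to\infty$ and then $\xi\to0$. We obtain $\Theta(t)\sim\frac{c_*}{\alpha\omega}\rho_t^{-\omega}$. Since $\|f(t)-F\|_1\sim2\Theta(t)$, this proves \eqref{const}.
\end{demo}

\section{Exponential convergence and regularization for $\gamma\ge2$}\label{sec:exp}

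\begin{demo}{Theorem~\ref{th:exp}}
The constant $\lambda>0$ will be decreased finitely many times.

\step{1. Decay}
Let $\sigma/q<\alpha+1$ and $\ell_p<\ell\prec\alpha+\beta+1$. Let $g$ have zero mass, with $\|g\|_{p,\ell}=1$. We have $\ell>\ell_p\ge0$, and \eqref{shell} gives $\|g\|_{1,j}\lesssim1$ for $j<\ell$. By \eqref{harris2}, the bound
\begin{equation}\label{ui}
\|S_tg\|_{1,i}\lesssim e^{-\lambda t}
\end{equation}
holds for $i=0$. Whenever it holds for some $i\in[0,1]$, \eqref{duhamel} and Lemma~\ref{lem:A} give the pointwise estimate
\begin{equation}\label{pointwise}
|S_tg|\le T_t|g|+Ce^{-\lambda t}\int_0^\infty e^{\lambda s}T_sw_{\alpha+i}\dd s .
\end{equation}
We apply Proposition~\ref{prop:T}(a) and \eqref{res} in $L^1_j$. They show that \eqref{ui} also holds for every index $j$ with $0<j<\min(\ell,\alpha+i)$. In finitely many steps we reach any $i\in[0,1]$ with $i<\ell$.

Now take $i=1$ if $\ell>1$, and $i\in((\ell-\alpha)_+,\ell)$ otherwise. In the second case $\sigma/q\le\ell_p<\ell<\alpha+i$. So in both cases $\sigma/q<\alpha+i$ and $\ell\prec\alpha+i+\beta$. Taking the $L^p_\ell$ norm of \eqref{pointwise} and using the same two estimates, we obtain \eqref{exp}.

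\step{2. Necessity}
Suppose that \eqref{exp} holds for some $\ell\ge\alpha+\beta+1$. Take $g\in C_c^\infty$ of zero mass with $\int xg\ne0$, and let
\[
h=\int_0^\infty ze^{-zt}S_tg\dd t,\qquad z>0.
\]
Then $h$ has zero mass and belongs to $L^p_\ell$, which is contained in $L^1_j$ for some $j\in(1,2]$. Since $S_tg$ is bounded in $L^1_j$ and narrowly continuous, $\int xh\ne0$ for large $z$. Fix such a $z$, and choose $\varphi$ supported in $\Gamma_1$ with $\nabla I\varphi(0)\cdot\int xh=1$. By \eqref{weak}, $\w{h,\Lambda^*\varphi_r}=z\w{h,\varphi_r}$ for large $r$. As $\beta\ge0$, \eqref{taylor} gives
\[
r^{-\alpha-1}\lesssim r^\beta\int_{\Gamma_r}|h|\qquad\text{for all large }r.
\]
By \eqref{shell}, this forces $\ell\prec\alpha+\beta+1$. Part (i) is proved.

\step{3. Regularization}
We now make the assumptions of (ii). Since $\ell_p<\alpha+\beta$, we may increase $\ell$ so that $\ell_p<\ell\prec\alpha+\beta$. We will optimize the cutoff $\delta$, in the spirit of the nonlinear maximum principles of \cite{CV}.

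Let $f\in L^p_\ell$ with $\|f\|_1\le1$, and set $y(t)=\|S_tf\|_{p,\ell}$. We combine \eqref{duhamel}, Proposition~\ref{prop:T}(a), Lemma~\ref{lem:A} and \eqref{res}. For all $\delta\le\delta_0$ and $s\le t$, they give
\[
y(t)\le e^{-c\delta^{-\theta}(t-s)}y(s)+C\delta^{-d-\alpha}.
\]
The constant $C$ does not depend on $\delta$, because $T_t$ is monotone in $\delta$. Taking $\delta=\delta_0$ and $s=0$, we see that $y$ is bounded.

For $t\le t_0$ with $t_0$ small, take $s=t/2$ and define $\delta$ by $c\delta^{-\theta}t/2=(N+1)\log2$. Since $N=(d+\alpha)/\theta$, we get
\[
t^Ny(t)\le\tfrac12\,(t/2)^Ny(t/2)+C'.
\]
Hence $\sup_{t\le t_0}t^Ny(t)\le2C'$. By density, $\|S_tf\|_{p,\ell}\lesssim t^{-N}\|f\|_1$ for all $f\in L^1$ and $t\le t_0$. For $t>t_0$ we apply (i) to $S_{t_0}g$ and decrease $\lambda$. This proves the first estimate of (ii). Finally, \eqref{ratio} is the case $p=\infty$, $\ell=\alpha+\beta$, combined with the bound $F\gtrsim w_{\alpha+\beta}$.
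\end{demo}

\noindent\textbf{Remarks.} Let $E$ be the model field.

\emph{The exponent $N$ in \eqref{ratio} is optimal.} For small $t$, let $\fin$ be uniform on a ball of radius $t^{1/\alpha}$ whose center has norm $r=(\eps/t)^{1/\beta}$, with $\eps$ small and fixed. At distances of order $r$ we have $|\nabla E|\lesssim1/t$. By Lemma~\ref{lem:short} and Gr\"onwall's lemma, half of the mass of $f(t)$ lies within distance $Ct^{1/\alpha}$ of the image of the center under the deterministic flow. Hence $\|f(t)/F\|_{L^\infty}\gtrsim t^{-d/\alpha}r^{d+\alpha+\beta}\simeq t^{-N}$.

\emph{Estimate \eqref{exp} fails for $0<\ell<\ell_p=\beta/q$.} As $r\to\infty$, the process $r^{-1}X_{r^{-\beta}t}$ with $X_0=rx_0$ converges in probability to the solution $x_t$ of $\dot x=-|x|^\beta x$. By scaling and lower semicontinuity, \eqref{exp} would imply that transport along this flow is uniformly bounded for the norm $\||x|^{\ell+d/q}\cdot\|_{L^p}$, on odd functions of $C_c^\infty(\R^d\setminus\{0\})$. But the Jacobian of the flow is $(|x_t|/|x_0|)^{d+\beta}$. The norm of a function concentrated near $\pm x_0$ is therefore multiplied by approximately $(|x_t|/|x_0|)^{\ell-\beta/q}$, which is unbounded as $t\to\infty$.

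\end{document}
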